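# The number of two-dimensional images needed for statistical reconstruction of three-dimensional composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy with which planar images can predict the conductivity of an isotropic two-phase material is determined. The data are the complete joint statistics of $k$ parallel sections at arbitrary spacings. At conductivity contrast $\kappa$ the worst-case uncertainty lies between $r^{Ck}$ and $r^{k+3}$, where $r=(\sqrt\kappa-1)/(\sqrt\kappa+1)$ and $C$ is an absolute constant. At high contrast, a relative accuracy $\epsilon$ therefore requires, and is achieved with, of order $\sqrt\kappa\,\ln(1/\epsilon)$ sections. Non-parallel sections save at most a logarithmic factor. The lower bounds apply to every reconstruction method. They come from pairs of materials whose sections have exactly the same distribution. For single sections the conductivities of such a pair can differ by a factor of order $\kappa$. We also show that the overlapping sphere model is not identified by its sections, and that no finite number of sections suffices when one phase is insulating.

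---

The transport properties of a composite depend on its three-dimensional microstructure, but often only plane sections of the material can be imaged. Statistical reconstruction addresses this by generating a three-dimensional model whose sections resemble the images. The properties of the model are then taken as predictions for the material. The value of the procedure depends on how much two materials with similar sections can differ.

Roberts [1] built reconstructions from unions and intersections of level-cut Gaussian random fields. He fitted the two-point correlation function, selected a model by its chord distributions, and tested the predicted conductivity on identical overlapping spheres (IOS). He noted that materials with different properties might share all of these statistics. Later methods use progressively more of the image. They include simulated annealing [2], multiple-point statistics [3], and generative networks trained to reproduce the whole distribution of the sections [4].

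Several kinds of ambiguity are known. The two-point function can be highly degenerate [5]. Different populations of spheroids [6], and even different polytopes [7], can have the same distribution of sections. It is also classical that measuring connectivity calls for at least a pair of sections [8]. Closest to our question, Raissi and Upadhyay [9] numerically found structures that match a list of planar statistics of battery electrodes, within noise, and conduct 10 to 88 times less. A classifier could distinguish their sections from the real ones. Their examples thus leave open whether the full distribution of the images is sufficient. To our knowledge the amount of sectional information needed to predict conductivity has not been determined.

In this paper we determine it. After stating the results (§ I), we give a matching criterion with a guaranteed error (§ II). This step combines an elementary observation with the classical theory of bounds [10–13]. The main contribution is the converse. We construct materials with identical sections (§ III) and show that no method can improve on the guarantee, apart from a constant in the exponent (§ IV). We then treat the IOS model (§ V) and porous media with an insulating solid (§ VI).

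## I. Random composites and their sections

A *medium* is a measurable random phase function $\phi(\mathbf x)\in\{0,1\}$ on $\mathbb R^3$ which is statistically homogeneous, isotropic and ergodic. Its correlation functions are $p^{(n)}=\langle\phi(\mathbf x_1)\cdots\phi(\mathbf x_n)\rangle$, and $p=\langle\phi\rangle$. Phase one has conductivity $\kappa$ and phase two has conductivity 1, so the local conductivity is $a=1+(\kappa-1)\phi$. The effective tensor $S$ of a stationary coefficient $a$ is defined by

$$\mathbf e\cdot S\mathbf e=\inf\,\langle\mathbf E\cdot a\mathbf E\rangle ,\tag{1}$$

where $\mathbf E$ runs over stationary square-integrable gradient fields of mean $\mathbf e$. For a medium, $S=\sigma(\kappa)I$. Below, $|\mathbf e|=1$, and $c$ and $C$ denote positive absolute constants unless stated otherwise.

We call two media *twins for $k$ parallel sections* if their restrictions to every union of $k$ parallel planes have the same law. Twins for *$k$ arbitrary sections* are defined in the same way. Thus $k$ counts the sections whose relative positions are known. The number of independent specimens, the size of the images and their resolution are unlimited. The case $k=1$ covers all methods based on separate micrographs. No procedure using these data can distinguish twins.

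The remaining uncertainty is measured by

$$\Delta=\sup_{\rm twins}\frac{|\sqrt\sigma-\sqrt{\sigma'}|}{\sqrt\sigma+\sqrt{\sigma'}}=\sup_{\rm twins}\,\tanh\tfrac14\Big|\ln\frac{\sigma}{\sigma'}\Big| .$$

We write $\Delta_k^{\parallel}$ for parallel sections and $\Delta_k$ for arbitrary ones. **Our main result** is that, for every $k\ge1$ and $\kappa>1$,

$$r^{Ck}\le\Delta_k^{\parallel}(\kappa)\le r^{k+3},\qquad r=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\tag{2}$$

$$r^{Ck\ln^3(2k)}\le\Delta_k(\kappa)\le r^{3k+1}.\tag{3}$$

The lower bounds hold even among media with a finite range of dependence. For $\kappa\ge2$ the quantity $\ln(1/r)$ is comparable to $\kappa^{-1/2}$. Hence the number of parallel sections necessary and sufficient for $\Delta\le\epsilon\le\frac12$ is of order $\sqrt\kappa\ln(1/\epsilon)$.

We use two standard facts [14,15]. First, a stationary divergence-free field $\mathbf J$ satisfies $\langle\mathbf J\cdot\mathbf E\rangle=\langle\mathbf J\rangle\cdot\mathbf e$. For scalar $a$ the Cauchy–Schwarz inequality then gives

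$$(\mathbf e\cdot\langle\mathbf J\rangle)^2\le(\mathbf e\cdot S\mathbf e)\,\langle|\mathbf J|^2/a\rangle .\tag{4}$$

Second, a uniformly elliptic ergodic coefficient, shrunk by a factor $\varepsilon\to0$, converges almost surely to its effective tensor in the sense of homogenisation ($H$-convergence). This convergence is local, so it can be applied separately in different regions.

The second fact has a consequence which we call *reiteration*. If stationary ergodic symmetric coefficients $a_\varepsilon$, with common ellipticity bounds, almost surely $H$-converge to a stationary ergodic $a$, then their effective tensors converge to that of $a$. To see this, take a cube. Let $D$ be its energy matrix per unit volume under an affine boundary potential, and $R$ its complementary energy matrix under a uniform boundary flux. Then $\langle R\rangle^{-1}\le S\le\langle D\rangle$, and both bounds tend to $S$ as the cube grows. For a fixed cube both are continuous under $H$-convergence. Letting $\varepsilon\to0$ and then enlarging the cube proves the claim.

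## II. Prediction from $k$ sections

Any $k+2$ points lie in $k$ parallel planes, since one plane can be passed through three of them. Any $3k$ points lie in $k$ arbitrary planes. The data therefore contain $p^{(n)}$ for all $n\le N$, where

$$N=k+2\ \text{(parallel)},\qquad N=3k\ \text{(arbitrary)}.$$

We recall how these functions enter the conductivity [10–12]. Let $\Gamma$ be the orthogonal projection onto stationary gradient fields of mean zero, and put $\delta=\kappa-1$. The minimiser of (1) obeys $\mathbf E=\mathbf e-\delta\,\Gamma\phi\mathbf E$. The spectral theorem for $\phi\Gamma\phi$ gives $\sigma=1+\delta\int d\mu(\lambda)/(1+\lambda\delta)$, with $\mu$ a positive measure on $[0,1]$. Positivity of $\sigma$ as $\kappa\to0$ implies $\int d\mu/(1-\lambda)\le1$. Complete $d\mu/(1-\lambda)$ to a probability measure $\nu$ by an atom at $\lambda=1$. Then

$$\sigma(\kappa)=\int_0^1\frac{d\nu(\lambda)}{\lambda+(1-\lambda)/\kappa}=1-\sum_{n\ge1}m_n(-\delta)^n ,\tag{5}$$

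where the series converges for $|\delta|<1$ and

$$m_n=\int\lambda^{n-1}(1-\lambda)\,d\nu=\tfrac13{\rm tr}\,\langle\phi\Gamma\phi\cdots\Gamma\phi\rangle .$$

The last expression has $n$ factors $\phi$.

Let $G_T$ be the integrable kernel with Fourier transform $\hat{\mathbf q}\hat{\mathbf q}\,(e^{-q^2/T}-e^{-q^2T})$. Convolution with $G_T$ is a contraction and converges strongly to $\Gamma$ as $T\to\infty$. Therefore, with $\mathbf x_1=0$,

$$m_n=\lim_{T\to\infty}\frac13\int{\rm tr}\Big[\prod_{i=1}^{n-1}G_T(\mathbf x_i-\mathbf x_{i+1})\Big]\,p^{(n)}\,d\mathbf x_2\cdots d\mathbf x_n .\tag{6}$$

Away from the origin $G_T$ converges locally uniformly to the dipole kernel $G(\mathbf x)=(I-3\hat{\mathbf x}\hat{\mathbf x})/4\pi|\mathbf x|^3$.

The prediction is made in two steps. First evaluate $m_1,\dots,m_N$ from the sections by Eq. (6). Then choose any probability measure on $[0,1]$ having these values of $m_n$, and insert it in the integral (5) to obtain $\sigma'$. By Carathéodory's theorem a measure with at most $N+1$ atoms will do. Alternatively, let $\sigma'$ be the conductivity of any reconstructed medium that matches $p^{(1)},\dots,p^{(N)}$.

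To bound the error put $\kappa=e^w$ with $|{\rm Im}\,w|<\pi$. The integrand in (5) has argument between $0$ and ${\rm Im}\,w$. This sector is convex, so $\sigma$ and $\sigma'$ are non-zero and lie in it too. Hence $|{\rm Im}\ln(\sigma/\sigma')|<\pi$, and

$$\Phi(w)=\tanh\tfrac14\ln(\sigma/\sigma')\tag{7}$$

is analytic in the strip with $|\Phi|<1$. It has a zero of order at least $N+1$ at $w=0$. The variable $\tanh(w/4)$ maps the strip onto the unit disc and equals $r$ at $w=\ln\kappa$. (It is the variable used in Ref. [13].) The Schwarz lemma now gives

$$|\Phi(\ln\kappa)|\le r^{N+1}.\tag{8}$$

This proves the upper bounds in (2) and (3). No assumption on the form of the microstructure or its correlation length is needed. For example, at $\kappa=10$ the statistics of five parallel sections fix $\sigma$ to within 2.2%.

## III. Model composites with identical sections

Our models hide their connectivity in the parity of a string of random bits. If the bits are uniform subject to a prescribed parity, every proper subset of them is independent and uniform, whichever parity is prescribed. This device is standard in the study of limited independence, where its effect on percolation has also been examined [16]. We realise each bit as a crossing of two wires, as in a multiway light switch. The switches must be placed so that $k$ planes always miss one of them.

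Call a function $F:[0,\ell]\to\mathbb R^2$ a *guide* if it is piecewise linear, has $|F'|\le1$, and no admissible set of $k$ planes passes within distance 3 of all the points $P(t)=(F(t),t)$, $t=1,\dots,\ell$. We show that guides exist with

$$\ell=60k\ \text{(parallel)},\qquad \ell\le Ck\ln^3(2k)\ \text{(arbitrary)}.\tag{9}$$

For parallel planes let $P'$ equal $(0,0,1)$, $(1,0,1)$ and $(0,1,1)$ on successive thirds of the interval. The common unit normal has a scalar product of modulus at least $\frac13$ with one of these vectors. Otherwise its squared length would be less than $\frac49+\frac49+\frac19=1$. Each plane then passes within distance 3 of at most 19 of the $20k$ points on that third, so some point is missed.

For arbitrary planes we use a random curve and a moment argument of the kind used for local times [17]. Put $\ell=2^d$, $\Lambda(u)=\max(0,1-|u|)$ and

$$F(t)=\frac1{2d}\sum_{j=0}^{d-1}\sum_{i\in\mathbb Z}2^j\,\boldsymbol\xi_{ij}\,\Lambda(2^{-j}t-i),$$

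with the $\boldsymbol\xi_{ij}$ independent and uniform in the unit disc. Then $|F'|\le1$. Fix a plane with unit normal $(\mathbf m,m_3)$, and let $H$ count the points $P(t)$ within distance 4 of it. If $|\mathbf m|\le\frac12$, the signed distance is monotone in $t$ with slope exceeding $\frac13$ in modulus, and $H\le25$.

Suppose $|\mathbf m|>\frac12$, so that $\mathbf m\cdot\boldsymbol\xi_{ij}$ has density at most $4/\pi$. For integers $0\le s<t\le\ell$ with $t-s\ge2$, choose $j$ with $2^{j+1}\le t-s<2^{j+2}$. Let $i$ be the integer nearest to $2^{-j}t$. Then $\boldsymbol\xi_{ij}$ does not affect $F$ on $[0,s]$, while its coefficient in $F(t)$ exceeds $(t-s)/16d$. Given all the other variables, $P(t)$ is therefore counted with probability at most $163d/(t-s)$. This bound is trivial when $t-s=1$. Applying it successively to $t_1<\dots<t_q$ and summing gives

$$\Big\langle\binom Hq\Big\rangle\le A^q,\qquad A=163\,d(d+1).$$

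Since $\binom{2Aq}{q}\ge(2A)^q$, it follows that ${\rm Prob}(H\ge2Aq)\le2^{-q}$.

The curve lies in a ball of radius $2\ell$. In this ball, every plane passing within distance 3 of the curve is approximated to within distance 1 by one of $C\ell^3$ fixed planes. Take $q$ to be a large multiple of $d$ and sum the probabilities over these planes. We obtain a realisation for which every plane passes within distance 3 of at most $Cd^3$ points. The least $d$ with $2^d>Ckd^3$ gives (9).

Given a guide, subtract $F(0)$ and extend $F$ to an even function of period $2\ell$. We now build a cable in the column $[0,1]^2\times\mathbb R$. A *wire* is a set of the form $\{(\mathbf x,z):|\mathbf x-\mathbf X(z)|\le\frac18\}$. At integer heights the possible centres are $\mathbf X_A=(\frac14,\frac12)$ and $\mathbf X_B=(\frac34,\frac12)$. The unit cells of the column are of two kinds.

- A *junction* contains only a straight wire at $\mathbf X_A$. The cells $0\le z\le1$ modulo $2\ell$ are junctions.
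- Every other cell is a *switch*, which carries a bit and two wires. For bit 0 both wires are straight. For bit 1 they change places, moving linearly through $(\frac12,\frac14)$ and $(\frac12,\frac34)$ respectively at mid-height. The centres always remain at least $\sqrt2/4$ apart, so the wires do not touch.

The $2\ell-1$ switches between consecutive junctions form a *run*. Different runs are independent. The bits of a run are uniform subject to having an even sum in model $+$, and an odd sum in model $-$.

Place $\ell\times\ell$ independent columns side by side and apply the shear $(\mathbf x,z)\mapsto(\mathbf x+F(z),z)$. The resulting bundle has width at most $3\ell$. Centre it in the beam $0<x<4\ell<y<8\ell$. The two beams obtained by cyclic permutation of the coordinates are disjoint from this one and from each other. Fill all three with independent bundles, and repeat the arrangement with period $8\ell$, using independent bits. The wires are phase one and the remainder is phase two. Both models are stationary and ergodic under the lattice $8\ell\,\mathbb Z^3$.

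In each run the first $\ell$ switches lie within distance 3 of the respective points of a translate of the guide (with coordinates permuted if necessary). Any admissible $k$ planes therefore miss a switch in every run. The bits that they do meet are independent and uniform in both models. Thus the sections have identical laws. This remains true after a rotation, reflection or dilation of the models.

To obtain isotropic media we use Matheron's dead leaves model [18]. Unit balls fall according to a Poisson process in space and in time $(-\infty,0]$. Each ball carries an independent copy of model $\pm$, shrunk by a factor $\varepsilon$ and transformed by a uniformly random orthogonal matrix. The phase at a point is read from the last ball to cover it. The resulting phase functions $\psi_\pm$ are homogeneous and isotropic. They have a finite range of dependence and so are ergodic. Conditioning on the balls and the matrices shows that they are twins.

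## IV. Comparison of the conductivities

We first bound the effective tensors $S_\pm$ of the two cable models. In model $+$ every column contains an unbroken wire. Let $\mathbf X(z)$ be its centre after shearing, so that $|\mathbf X'|<2$. The field equal to $(\mathbf X'(z),1)$ in this wire and zero outside it is divergence free. Summing over the columns in the $z$ direction gives a current with $|\mathbf J|^2\le5$, supported in phase one, whose mean is $(0,0,\pi/4096)$. There are corresponding currents in the other two directions. One component of $\mathbf e$ has modulus at least $1/\sqrt3$, so Eq. (4) gives

$$S_+\ge c\kappa I .\tag{10}$$

In model $-$ the wire leaving a junction arrives at the next junction in position $B$, where it ends. Each connected component $Y$ of phase one therefore contains one junction and has diameter at most $C\ell$. Distinct components are at least a distance $c$ apart. Choose cut-off functions $\theta_Y$ with disjoint supports, equal to 1 on $Y$ and with $|\nabla\theta_Y|\le C$. Let $\mathbf x_Y$ be the centre of the junction of $Y$, and take the trial potential

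$$u=\mathbf e\cdot\mathbf x+\sum_Y\theta_Y(\mathbf x)\,\mathbf e\cdot(\mathbf x_Y-\mathbf x).\tag{11}$$

The sum is bounded and stationary. The gradient of $u$ vanishes in phase one and is at most $C\ell$ elsewhere. Hence

$$S_-\le C\ell^2I .\tag{12}$$

As $\varepsilon\to0$ the conductivity of $\psi_\pm$ $H$-converges to a field of rotated copies of $S_\pm$. This field obeys (10) or (12) at every point. By reiteration, for each contrast $\kappa$ there are isotropic twins with

$$\sigma_+(\kappa)/\sigma_-(\kappa)\ge c_0\,\kappa/\ell^2 ,\tag{13}$$

where $c_0\le1$ is an absolute constant. For a single section the ratio is of order $\kappa$. No larger order is possible, since all conductivities lie in $[1,\kappa]$.

It remains to deduce that $\Delta\ge r^{C\ell}$ at every contrast. Put $K=9\ell^2/c_0$. If $\kappa\ge K$, Eq. (13) gives $\Delta\ge(1-y)/(1+y)$ with $y=\frac13\sqrt{K/\kappa}\le\frac13$. Thus $\ln(1/\Delta)\le3y$. Since $\ln(1/r)\ge2/\sqrt\kappa$, we obtain $\Delta\ge r^{\sqrt K/2}$, as required.

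If $1<\kappa<K$, fix the twins given by (13) at contrast $K$. Their function (7) satisfies $\Phi(\ln K)\ge\frac12$. We show that it cannot be too small at lower contrasts. Put $W=\ln\kappa$ and $h=\min(W,2)$, and let $M$ be the maximum of $|\Phi|$ on $[W-h,W]$. The variable

$$\tau=\tanh\tfrac14(w-W+h/2)$$

maps the strip onto the unit disc. It maps this interval onto $[-s,s]$, where $s=\tanh(h/8)<\frac14$.

Apply the two-constants theorem [19] in the disc $|\tau|<2s$ slit along $[-s,s]$. It gives $|\Phi|\le M^{\alpha}$ for $|\tau|\le s$, where $\alpha>0$ is the least harmonic measure of the slit over that set. By scale invariance $\alpha$ is an absolute constant. Let $\tau_0>s$ be the image of $\ln K$. Hadamard's three-circles theorem gives

$$\tfrac12\le M^{\alpha\ln\tau_0/\ln s}.$$

The inequality $\ln\coth x\ge2e^{-2x}$ shows that $\ln(1/\tau_0)\ge\sqrt{\kappa/K}$. Consequently

$$\ln\frac1M\le\frac{\ln2}{\alpha}\sqrt K\;\frac{\ln(1/s)}{\sqrt\kappa}\le\frac{2\ln2}{\alpha}\sqrt K\,\ln\frac1r .\tag{14}$$

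For the last step, note that $\ln(1/s)<2$ when $W\ge2$, while $s\ge r/2\ge r^2$ when $W<2$. Thus $|\Phi|\ge r^{C\ell}$ at some contrast $\kappa_1\in(1,\kappa]$.

To transfer this discrepancy to the contrast $\kappa$ we use the intersection sets of Ref. [1]. Let $\chi$ be the indicator of the void in an independent IOS model. Its conductivity at contrast $\kappa$ runs from $\kappa$ to 1 as the density of spheres increases. The dependence is continuous. Indeed, models of nearby densities can be coupled to differ on a small volume fraction, and the field and current of one can then be inserted in (1) and (4) for the other. Choose the density so that the conductivity is $\kappa_1$.

The media $\psi_\pm(\mathbf x)\chi(\mathbf x/\varepsilon')$ are again twins of finite range. By reiteration, their conductivities at contrast $\kappa$ tend to $\sigma_\pm(\kappa_1)$ as $\varepsilon'\to0$. Hence $\Delta(\kappa)\ge r^{C\ell}$. Together with (9), this completes the proof of (2) and (3).

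Twins for $k$ parallel sections share their correlation functions up to order $k+2$. The argument therefore also shows that the convergence rate of the classical $n$-point bounds is optimal for isotropic three-dimensional media, up to a constant in the exponent.

## V. Twins of the IOS model

The cable models were designed to be difficult. We now show that the usual test materials are also ambiguous, and that the exponent $N+1$ in (8) cannot be increased.

Suppose that $\phi(\mathbf x)$ is a function, covariant under rigid motions, of a Poisson process or of independent white noises within a distance $b$ of $\mathbf x$. The covariance $\gamma=p^{(2)}-p^2$ then vanishes beyond $2b$. Assume that $V=\int\gamma\,d\mathbf x\ne0$. This holds for the IOS model, where $\gamma\ge0$. It also holds for the level-cut, union and intersection models of Ref. [1], when the fields are generated by a non-negative radial kernel of compact support. In that case $\gamma$ is a power series, with non-negative coefficients, in a non-negative field correlation. **Every such medium has a twin with a different value of $m_{N+1}$.**

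Put $n=N+1\ge4$. For distinct points $\mathbf y_1,\dots,\mathbf y_n$ define

$$Z=\sum_\pi{\rm tr}\prod_{i=1}^{n-1}G(\mathbf y_{\pi(i)}-\mathbf y_{\pi(i+1)}),$$

the sum being over permutations. This is an analytic function on a connected domain. For collinear points every term is a positive multiple of $2+(-2)^{n-1}\ne0$. Hence $Z\neq0$ for generic points.

Generic points also cannot be covered by the $k$ planes. For arbitrary planes, four of the $3k+1$ points would have to be coplanar. For parallel planes, join the points within each plane by a tree. The resulting forest on $k+3$ points has at least three edges, and their vectors would be linearly dependent. In each case one of finitely many non-zero polynomials would vanish.

Fix generic points and dilate them by a large factor $L$. No admissible $k$ planes then pass within $2b$ of all of them. Centre copies of this cluster, with independent uniform orientations in $O(3)$, at the points of a Matérn hard-core process. (This retains the points of a Poisson process having no neighbour within a prescribed distance.) Let its density be $\varrho>0$. Take $L$ and the hard core large enough that all the sites are more than $6b$ apart.

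For each cluster, with sites $\mathbf s_1,\dots,\mathbf s_n$, multiply the law of the noise in the balls of radius $b$ about the sites by

$$1+\prod_{i=1}^n\,[\phi(\mathbf s_i)-p].\tag{15}$$

This factor is non-negative, and integrating out any one ball reduces it to 1. The modified noise defines an isotropic medium $\phi'$ of finite range. The sections depend only on the noise within $b$ of the planes, and this region avoids one ball of every cluster. So $\phi'$ is a twin of $\phi$.

To find its $n$-point function, expand the product of the factors (15). A non-constant term survives only if every site involved is within $2b$ of one of the $n$ points. It must therefore involve a single cluster, with one point near each site. Independence of the noise around different sites gives

$$p'^{(n)}-p^{(n)}=\Big\langle\sum_{\rm clusters}\sum_\pi\prod_{i=1}^n\gamma(\mathbf x_i-\mathbf s_{\pi(i)})\Big\rangle .$$

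With $\mathbf x_1=0$ this difference has compact support, on which the points are separated. We may thus replace $G_T$ by $G$ in (6), obtaining

$$m_n'-m_n=\tfrac13\,\varrho\,L^{-3(n-1)}\,[\,V^nZ+o(1)\,]\qquad(L\to\infty).\tag{16}$$

This is non-zero for large $L$. The two conductivities consequently differ at order $\delta^{N+1}$ and, by analyticity, at all contrasts outside a discrete set. For the IOS model the twin is itself a system of identical overlapping spheres, with non-Poisson centres. In particular, single sections determine the conductivity to third order in the contrast, and not to fourth.

## VI. Porous media with an insulating solid

Finally we give phase one conductivity 1 and phase two conductivity 0, as in Ref. [1]. Let $\phi$ be any medium, with conductivity $\sigma$. **For every $k$ and $\epsilon>0$ there are twins $\phi_\pm$ for $k$ arbitrary sections, equal to $\phi$ outside a volume fraction $\epsilon$, with**

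$$\sigma_-=0,\qquad\sigma_+\ge(1-\epsilon)\,\sigma .\tag{17}$$

In this section constants may depend on $k$.

A *plug* is a unit cube of solid crossed by a pair of thin pores with $3k+1$ switches. The switches are placed at points of which no four are coplanar, and are so small that no plane meets four of them. At each end, pore $A$ opens onto a face of the cube and pore $B$ stops short. An even plug connects two opposite faces, and an odd plug does not. Any $k$ planes miss one of its switches.

A *box* is a cube of integer side $L\ge10$. Its outer three layers of unit cells form its *wall*, and the rest is its *cavity*. The first and third layers are pure pore. The middle layer consists of plugs directed across the wall, except along the edges, where it is solid.

For $j=1,2,\dots$ place disjoint, randomly oriented boxes of side $L_j=2^{j^2}L$, using independent copies of one Matérn process dilated by $L_j$. Delete each box that meets the wall of any box of a later generation. The remaining walls are disjoint and occupy a volume fraction $v\le\sum_j18/L_j$. Replace $\phi$ by these walls where they occur. Independent even plugs give $\phi_+$ and independent odd plugs give $\phi_-$. These are twins. They are ergodic because the walls are generated from Poisson processes independent of $\phi$.

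A fixed ball lies in a cavity of generation $j$ with probability bounded below for large $j$, and these events are independent. The probability that a later wall passes within $2L_j$ of its centre is at most $C\sum_{i>j}L_j/L_i$, which is summable in $j$. By the Borel–Cantelli lemmas, the ball almost surely lies in the cavity of a retained box.

For $\phi_-$ use the trial potential (11), summing over the outermost retained boxes of the first $j$ generations. Take $\theta=1$ on the cavity and the pores attached to it, and $\theta=0$ on the outer layer, its attached pores and the exterior. The transition takes place in the solid. The energy is at most the volume fraction outside these cavities, which tends to zero as $j\to\infty$. Hence $\sigma_-=0$.

For $\phi_+$ let $u$ be any trial potential. We extend it across the walls in the usual manner [20]. Reflect its values from the inner and outer layers into the middle layer, along rays from the centre of the box. These reflections are uniformly bi-Lipschitz. Interpolate linearly across the middle layer between the two reflected functions, and call the result $\tilde u$. Every middle cell is within a bounded distance of an open plug. The Poincaré inequality on that plug's pore and the nearby cells of the two pore layers bounds the difference of the reflected functions. Only finitely many local shapes occur, so

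$$\int_{\rm wall}|\nabla\tilde u|^2\le C\int_{\rm wall}\phi_+|\nabla u|^2 ,$$

with $C\ge1$ independent of the size of the box. The change $\tilde u-u$ is stationary and square integrable, so $\nabla\tilde u$ still has mean $\mathbf e$. Set $\omega=1/C$ in the walls and $\omega=1$ elsewhere. Then $\langle\phi_+|\nabla u|^2\rangle\ge\langle\omega\phi|\nabla\tilde u|^2\rangle$.

The true current $\mathbf J$ of $\phi$ vanishes in the solid, is independent of the walls, and satisfies $\mathbf e\cdot\langle\mathbf J\rangle=\langle|\mathbf J|^2\rangle=\sigma$. As in (4),

$$\sigma^2\le\langle\omega\phi|\nabla\tilde u|^2\rangle\,\langle|\mathbf J|^2/\omega\rangle\le\langle\phi_+|\nabla u|^2\rangle\,\sigma\,(1+Cv).$$

Thus $\sigma_+\ge\sigma/(1+Cv)$, and (17) follows for large $L$.

Raissi and Upadhyay [9] left open whether a small, undetectable edit can greatly reduce the conductivity. In the continuum it can: passing from $\phi_+$ to $\phi_-$ is such an edit. This does not settle the question for their particular tomograms at fixed resolution.

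## VII. Conclusion

We have determined how well the statistics of plane sections fix the conductivity of an isotropic composite. A reconstruction that matches $k$ parallel sections has an error bounded by Eq. (8), and no method converges faster in the worst case, apart from a constant in the exponent. The required number of sections grows as the square root of the contrast. For single micrographs the ambiguity noted by Roberts persists even when every planar statistic is matched exactly. Accurate predictions from such images at high contrast must therefore rest on additional assumptions about the material.

The results have several limitations. First, they concern the worst case. The models of §§ III and VI have structure on widely separated scales, and the discrepancy (16) for the IOS model may be very small. They do not contradict the success of a model class suited to a particular material. Second, we have assumed exact sectional statistics. This strengthens the lower bounds, but the effect of sampling error on the prediction of § II remains to be estimated, and we give no fast algorithm for generating a matching three-dimensional image. Third, the constant in the exponent of (2) has not been optimised, and we do not know whether the logarithmic factor in (3) is necessary. The corresponding questions for elastic moduli remain to be studied.
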